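\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb}
\usepackage[hidelinks]{hyperref}

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\Wg}{\mathrm{Wg}}
\newcommand{\setK}{\mathcal{K}}
\newcommand{\cc}[1]{{\overline{#1}}}
\newcommand{\COE}{\mathrm{COE}}
\newcommand{\bigO}{\mathcal{O}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title{Moments of twisted COE matrices via traceless tensors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  We consider the variance of the trace of $(PU)^k$, where $U$ is an
  $N\times N$ matrix from the Circular Orthogonal Ensemble and $P$ is
  a permutation matrix with long cycles.  Berkolaiko and Booton showed
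  that it is a universal rational function of $N$, equal to $k$ up to
  an error of order $1/N^3$.  We give a short proof of this result for
  all $k\geq2$; for $k=1$ the error estimate does not hold.  The proof
  applies the Weingarten formula to traceless tensors, where every
  term is of order $1/N^k$ and no cancellations need to be tracked.
  As a complement we evaluate the variance in closed form and find
  that it equals $k$ for every even $k$.
\end{abstract}

\maketitle

\section{Introduction}

Dyson's circular ensembles \cite{Dys} are the standard models for the
evolution and scattering matrices of chaotic quantum systems.  The
Circular Orthogonal Ensemble (COE) is used when time reversal is a
symmetry of the system and the Circular Unitary Ensemble (CUE) when it
is not.  Permuting the rows of a COE matrix generally breaks this
symmetry, so one expects its eigenvalues to acquire CUE statistics.

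Berkolaiko and Booton \cite{BB} confirmed this for the variance of the
trace of a fixed power, and found that the corrections of orders $1/N$
and $1/N^2$ vanish.  Their proof encodes the terms of the Weingarten
expansion by graphs.  The terms of the three leading orders are then
counted, partly through a case-by-case classification of the graphs
and partly through a comparison with the CUE.  The cancellations
appear when these counts are combined with subleading coefficients of
the Weingarten functions.

In this paper we subtract the CUE answer \emph{before} averaging.
What remains is a trace over the space of traceless tensors, and on
that space each term of the Weingarten formula is already small.  No
classification is required.  Apart from linear algebra, we use only
the Weingarten formula and the fact that its coefficients are rational
functions of size $\bigO(N^{-k})$.

\section{Summary of the main results}

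Let $U$ be a $\COE(N)$ matrix, that is $U=VV^T$ with $V$ Haar
distributed on the unitary group $U(N)$.  For an $N\times N$
permutation matrix $P$, put
\begin{equation}
  \label{eq:moment}
  M_k(N) := \left\langle \left|\Tr (PU)^k\right|^2
  \right\rangle_{\COE(N)}.
\end{equation}
The same average over the CUE equals $k$ when $k\leq N$.  Our main
result is \cite[Thm.~2.1]{BB}, with a smaller error term.

\begin{theorem}
  \label{thm:main}
  Fix $k\geq1$ and suppose that every cycle of $P$ is longer than
  $2k$.  Then $M_k(N)$ is a rational function of $N$ which does not
  depend on $P$, and
  \begin{equation}
    \label{eq:main}
    M_k(N) = k + \bigO\left(N^{-k}\right).
  \end{equation}
  Moreover, $M_1(N)=N/(N+1)$ and $M_2(N)=2$.  In particular,
  $M_k(N)=k+\bigO(N^{-3})$ for every $k\geq2$.
\end{theorem}

The estimate $\bigO(N^{-3})$ is stated in \cite{BB} for all
$k\in\mathbb{N}$.  The value of $M_1(N)$ shows that $k=1$ has to be
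excluded from that statement.

Theorem~\ref{thm:main} is proved in Section~\ref{sec:proof}.  The
proof ends with a finite sum which can also be evaluated exactly, with
the help of some character theory.  This is done in
Appendix~\ref{sec:exact}, which is not needed for
Theorem~\ref{thm:main}, and gives the following.

\begin{theorem}
  \label{thm:exact}
  Under the same assumption on $P$, we have $M_k(N)=k$ if $k$ is even,
  and
  \begin{equation}
    \label{eq:exact}
    M_k(N) = k - \frac{(-1)^m k}{N+k}\prod_{j=1}^m\frac{j^2}{N^2-j^2}
    \qquad\mbox{if } k=2m+1.
  \end{equation}
\end{theorem}

The even case answers a question raised in \cite{BB}, and the odd case
shows that the exponent in \eqref{eq:main} is sharp.  Since each
factor of the product in \eqref{eq:exact} is less than $1/15$, we also
get $|M_k(N)-k|\leq 3/N^3$ uniformly in $2\leq k<N/2$.

\begin{remark}
  For $k=2,3,4$ these values agree with the ones listed, without
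  derivation, in \cite{BB}.  For $k=5$ we obtain
  \begin{equation*}
    M_5(N) = 5-\frac{20}{(N+5)(N^2-1)(N^2-4)},
  \end{equation*}
  which does not agree.  The listed expression appears to contain a
  slip: it expands as $5-1200N^{-4}+\ldots$, while the expansion
  printed with it is $5-1200N^{-3}+\ldots$.
\end{remark}

\subsection{Related results}

We know of no proof of \cite[Thm.~2.1]{BB} other than the original
one.  The decomposition of tensors into traceless parts goes back to
Weyl \cite{Weyl}.  For the mixed tensors used here it was developed by
Koike \cite{Koi} and by Benkart et al.\ \cite{Ben+}; see \cite{Gon}
for a recent account.  Lemma~\ref{lem:decomposition} and
identity~\eqref{eq:centering} below belong to this classical theory.
We include elementary proofs of both.

The idea of applying Weingarten calculus to traceless mixed tensors,
so that the terms containing a contraction drop out, is taken from the
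work of Magee \cite{Mag} and of Magee and de la Salle \cite{MdlS} on
words in Haar unitary matrices.  What we add is the observation that
for the twisted COE all remaining terms have traces independent of
$N$.

\subsection{Notation}

As in \cite{BB}, we write $[k]=\{1,\ldots,k\}$,
$[\cc k]=\{\cc1,\ldots,\cc k\}$, $\setK=[k]\cup[\cc k]$ and
\begin{equation*}
  s = (1\,2\,\ldots\,k)(\cc1\,\cc2\,\ldots\,\cc k).
\end{equation*}
The elements of $\setK$ will be called \emph{legs}.  A permutation of
$\setK$ which exchanges the two halves $[k]$ and $[\cc k]$ will be
called a \emph{flip}.

A \emph{tensor} is a complex function $u(I)$ of a multi-index
$I=(i_z)_{z\in\setK}$ with $i_z\in[N]$.  Tensors form the space
$E=(\mathbb{C}^N)^{\otimes 2k}$, with its usual inner product.  A
unitary matrix $g$ and a permutation $\pi$ of $\setK$ act unitarily on
$E$ by
\begin{equation}
  \label{eq:actions}
  (\rho(g)u)(I) = \sum_J \prod_{a=1}^k
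  g_{i_a j_a}\,\cc{g}_{i_{\cc a} j_{\cc a}}\; u(J),
  \qquad
  (\pi u)(I) = u(I\circ\pi).
\end{equation}
We have $\rho(gh)=\rho(g)\rho(h)$.  If $g$ is real, then
$\rho(g)=g^{\otimes 2k}$ commutes with every $\pi$.

The same notation is used for any subset of $\setK$ with equally many
barred and unbarred legs.  A tensor with no legs is a number.

\section{Deriving the moments from traceless tensors}
\label{sec:proof}

Throughout this section all cycles of $P$ are longer than $2k$.  We
use this only through
\begin{equation}
  \label{eq:hypothesis}
  N>2k \qquad\mbox{and}\qquad
  \Tr P^{\ell}=0 \quad\mbox{for } 1\leq \ell\leq 2k.
\end{equation}

\subsection{Traceless tensors}

A \emph{pair} is a set $p=\{a,\cc b\}$ of one unbarred and one barred
leg.  The \emph{contraction} $C_p$ sets $i_a=i_{\cc b}$ and sums over
the common value, producing a tensor on $\setK\setminus p$.  Its
adjoint is the injective map $C_p^*v=\delta_p\otimes v$, where
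$\delta_p=\delta_{i_a,i_{\cc b}}$.

\begin{definition}
  A tensor is \emph{traceless} if all its contractions vanish, and
  $W\subset E$ is the space of such tensors.  A \emph{matching} is a
  set $\mu$ of disjoint pairs, possibly empty.  It is \emph{perfect}
  if it covers $\setK$.  We put $\delta_\mu=\prod_{p\in\mu}\delta_p$
  and
  \begin{equation*}
    E_\mu = \{\delta_\mu\otimes v \colon v
    \mbox{ is a traceless tensor on the legs not covered by }\mu\}.
  \end{equation*}
\end{definition}

Thus $E_\emptyset=W$, and $E_\mu=\mathbb{C}\delta_\mu$ if $\mu$ is
perfect.  A permutation $\pi$ which preserves or exchanges the two
halves of $\setK$ takes pairs to pairs, so $\pi E_\mu=E_{\pi\mu}$.
Unitarity of $g$ means that $\rho(g)$ commutes with every $C_p$ and
$C_p^*$.  Hence $\rho(g)$ preserves each $E_\mu$ and acts there by
$\delta_\mu\otimes v\mapsto\delta_\mu\otimes\rho(g)v$.

\begin{lemma}
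  \label{lem:decomposition}
  If $N>2k$, then $E=\bigoplus_\mu E_\mu$, where $\mu$ runs over all
  matchings.
\end{lemma}

\begin{proof}
  We use induction on $k$, the case $k=0$ being trivial.  The
  orthogonal complement of $W$ is spanned by the tensors $C_p^*v$.
  Decomposing $v$ by the induction hypothesis, we see that the spaces
  $E_\mu$ span $E$.

  Now suppose that $\sum_\nu u_\nu=0$ with $u_\nu\in E_\nu$.  Among
  the nonempty matchings choose $\mu$ with the largest $\|u_\mu\|$,
  and pick $p=\{a,\cc b\}\in\mu$.  The operator $C_p^*C_p$ acts on
  $u_\nu$ as follows.
  \begin{itemize}
  \item If $p\in\nu$, it multiplies $u_\nu$ by $N$.
  \item If $\nu$ covers neither $a$ nor $\cc b$, it annihilates
    $u_\nu$.
  \item Otherwise $\nu$ contains a pair $\{a,\cc c\}\neq p$ or a pair
    $\{c,\cc b\}\neq p$; fix one such pair.  In the first case the
    operator turns $\delta_{i_a,i_{\cc c}}f(i_{\cc b},\ldots)$ into
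    $\delta_{i_a,i_{\cc b}}f(i_{\cc c},\ldots)$, so it acts on $u_\nu$
    as the transposition $\tau=(\cc b\ \cc c)$.  In the second case it
    likewise acts as $\tau=(a\ c)$.  The result lies in $E_{\tau\nu}$,
    and $p\in\tau\nu$.
  \end{itemize}
  All terms of $\sum_\nu C_p^*C_pu_\nu=0$ therefore lie in spaces
  indexed by matchings containing $p$.  These spaces are linearly
  independent, by the induction hypothesis for $\setK\setminus p$.
  Taking the component in $E_\mu$, we get
  \begin{equation*}
    N u_\mu + \sum_\tau \tau u_{\tau\mu} = 0,
  \end{equation*}
  where $\tau$ runs over some of the $2k-2$ transpositions above.
  Hence $N\|u_\mu\|\leq(2k-2)\|u_\mu\|$, and $u_\mu=0$.  By the choice
  of $\mu$ we have $u_\nu=0$ for all $\nu\neq\emptyset$, and then also
  $u_\emptyset=0$.
\end{proof}

\subsection{Trace expansion}

Let $\pi$ preserve or exchange the two halves of $\setK$.  We denote
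the trace of $\pi\rho(g)$ on the traceless tensors by
\begin{equation*}
  t(\pi,g) := \Tr_W\big(\pi\rho(g)\big).
\end{equation*}
When there are no legs, $t=1$.

Let us compute the trace of $\pi\rho(g)$ on all of $E$ in two ways:
from \eqref{eq:actions} and from Lemma~\ref{lem:decomposition}.  The
operator sends $E_\mu$ to $E_{\pi\mu}$, so only the $\pi$-invariant
matchings contribute to its trace.  Writing $\pi_\mu$ for the
restriction of $\pi$ to the legs not covered by $\mu$, we obtain
\begin{equation}
  \label{eq:trace_expansion}
  \sum_I \prod_{a=1}^k g_{i_{\pi(a)} i_a}\,
  \cc{g}_{i_{\pi(\cc a)} i_{\cc a}}
  = \sum_{\mu\colon \pi\mu=\mu} t(\pi_\mu,g).
\end{equation}
The empty matching contributes $t(\pi,g)$.  We use this identity
twice.

\begin{lemma}
  \label{lem:centering}
  For every unitary matrix $g$,
  \begin{equation}
    \label{eq:centering}
    \left|\Tr g^k\right|^2 = k + t(s,g).
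  \end{equation}
\end{lemma}

\begin{proof}
  For $\pi=s$ the left-hand side of \eqref{eq:trace_expansion} is
  $|\Tr g^k|^2$.  The $k^2$ pairs split into $k$ orbits under $s$, and
  each orbit is a perfect matching.  So there are exactly $k$ nonempty
  invariant matchings, and each contributes $1$.
\end{proof}

\begin{lemma}
  \label{lem:flips}
  If $\pi$ is a flip, then $t(\pi):=t(\pi,P)$ is an integer which
  depends neither on $N$ nor on $P$.
\end{lemma}

\begin{proof}
  Since $P$ is real, the left-hand side of \eqref{eq:trace_expansion}
  with $g=P$ is the product of $\Tr P^\ell$ over the cycle lengths
  $\ell$ of $\pi$.  It vanishes by \eqref{eq:hypothesis}, so
  \begin{equation}
    \label{eq:recursion}
    t(\pi) = -\sum_{\mu\neq\emptyset\colon \pi\mu=\mu} t(\pi_\mu).
  \end{equation}
  Each $\pi_\mu$ is a flip of fewer legs.  The claim follows by
  induction, starting from the value $1$ for no legs.
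\end{proof}

\begin{example}
  \label{ex:small}
  For $k=1$, recursion \eqref{eq:recursion} gives
  $t\big((1\,\cc1)\big)=-1$.  For $k=2$ we have $t(\pi)=0$ for every
  flip.  Indeed, up to relabeling $\pi$ is either $(1\,\cc1\,2\,\cc2)$
  or $(1\,\cc1)(2\,\cc2)$.  The former leaves no nonempty matching
  invariant.  The latter leaves invariant two matchings with one pair
  and both perfect matchings, so $t(\pi)=-(-1-1+1+1)=0$.
\end{example}

\subsection{Contributing permutations}

The Weingarten formula \eqref{eq:weingarten}, recalled in
Appendix~\ref{sec:weingarten}, gives the average of a product of $k$
entries of $U$ and $k$ entries of $\cc U$.  It is a sum over the
bijections $\omega$ between the $2k$ indices of the former and the
$2k$ indices of the latter.  The term $\omega$ sets the corresponding
indices equal and has weight $\Wg(\omega)$.  In the product
$\prod_a U_{i_aj_a}\cc U_{i_{\cc a}j_{\cc a}}$, each flip $\pi$
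defines such a bijection $\omega_\pi$, which joins $j_z$ to
$i_{\pi(z)}$ for every $z\in\setK$.

\begin{lemma}
  \label{lem:average}
  On the space $W$ we have
  \begin{equation*}
    \big\langle\rho(U)\big\rangle_{\COE(N)}
    = \sum_{\pi\ \mathrm{flip}} \Wg(\omega_\pi)\,\pi.
  \end{equation*}
\end{lemma}

\begin{proof}
  Let $u\in W$ and apply the Weingarten formula to $(\rho(U)u)(I)$,
  given by \eqref{eq:actions}.  If $\omega$ joins some $j_a$ to some
  $j_{\cc b}$, the sum over these two indices is a contraction of $u$,
  and the term vanishes.  Otherwise the $k$ indices $j_a$ are joined
  to the $k$ indices $i_{\cc b}$, which leaves the indices $j_{\cc b}$
  to be joined to the indices $i_a$.  Thus $\omega=\omega_\pi$ for a
  unique flip $\pi$, and the term is $\Wg(\omega_\pi)\,u(I\circ\pi)$.
\end{proof}

\subsection{Proof of the main result}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
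  We average \eqref{eq:centering} with $g=PU$.  Using
  Lemma~\ref{lem:average} and the fact that $\rho(P)$ commutes with
  permutations of the legs, we get
  \begin{equation}
    \label{eq:final}
    M_k(N) - k
    = \Tr_W\Big(s\,\rho(P)\,\big\langle\rho(U)\big\rangle_{\COE(N)}\Big)
    = \sum_{\pi\ \mathrm{flip}} \Wg(\omega_\pi)\, t(s\pi).
  \end{equation}
  Each $s\pi$ is a flip, so by Lemma~\ref{lem:flips} the numbers
  $t(s\pi)$ do not depend on $N$ or $P$.  Each $\Wg(\omega_\pi)$ is a
  rational function of $N$ of size $\bigO(N^{-k})$.  This proves
  rationality, independence of $P$ and estimate~\eqref{eq:main}.
  Finally, by Example~\ref{ex:small} the sum in \eqref{eq:final} is
  $-1/(N+1)$ for $k=1$ and is zero for $k=2$.
\end{proof}

\appendix

\section{Weingarten calculus}
\label{sec:weingarten}

The COE integration formula appears in Brouwer and Beenakker
\cite{BroBee}.  We quote it in the form proved by Matsumoto
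\cite[Thm.~1 and Eq.~(2.3)]{Mat}.  For $N\geq k$ and
$x,y\in[N]^{2k}$,
\begin{equation}
  \label{eq:weingarten}
  \left\langle \prod_{a=1}^k U_{x_{2a-1}x_{2a}}\,
    \cc{U}_{y_{2a-1}y_{2a}} \right\rangle_{\COE(N)}
  = \sum_{\omega\in S_{2k}} \Wg(\omega)
  \prod_{q=1}^{2k}\delta_{y_q,x_{\omega(q)}}.
\end{equation}
Here $\Wg(\omega)$ is a linear combination, with coefficients
independent of $N$, of the products
$\prod_{(i,j)\in\lambda}(N+2j-i)^{-1}$ over Young diagrams $\lambda$
with $k$ boxes.  In particular, it is rational in $N$ and is
$\bigO(N^{-k})$.  For $k=1$ it equals $1/(N+1)$.  Nothing else is used
in Section~\ref{sec:proof}.

Appendix~\ref{sec:exact} needs one more fact \cite[Thm.~1 and
Sec.~2.3]{Mat}: $\Wg$ is the Weingarten function of the orthogonal
group $O(N+1)$.  Explicitly, $\omega$ links the $2k$ matrix entries in
\eqref{eq:weingarten} into loops.  If the loops contain
$2\kappa_1,2\kappa_2,\ldots$ entries and $\sigma\in S_k$ has cycle
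lengths $\kappa_1,\kappa_2,\ldots$, then $\Wg(\omega)$ equals the Haar
average
\begin{equation}
  \label{eq:w_def}
  w(\sigma) := \left\langle \prod_{a=1}^k O_{aa}\,O_{\sigma(a)a}
  \right\rangle_{O(N+1)}.
\end{equation}

\section{Evaluating the moments exactly}
\label{sec:exact}

To prove Theorem~\ref{thm:exact} we expand both factors of
\eqref{eq:final} in characters of $S_k$.  For a partition
$\lambda\vdash k$, let $S^\lambda$ be the corresponding irreducible
representation, $\chi^\lambda$ its character and $f_\lambda$ its
dimension.  The conjugate partition is denoted by $\lambda'$.  The
standard facts about $S_k$ used below can be found in
\cite[Lecture~4]{FH}.

\begin{lemma}
  \label{lem:t_formula}
  Let $\pi$ be a flip and let $\sigma\in S_k$ be the restriction of
  $\pi^2$ to $[k]$.  Then
  \begin{equation*}
    t(\pi) = r(\sigma)
    := (-1)^k\sum_{\gamma\in S_k\colon \gamma^2=\sigma}\sgn\gamma.
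  \end{equation*}
\end{lemma}

\begin{proof}
  For an invariant matching $\mu$, let $o(\mu)$ be the number of
  orbits of $\pi$ on its pairs.  Put $t'(\pi)=\sum_\mu(-1)^{o(\mu)}$,
  summed over the invariant perfect matchings.  With no legs $t'=1$,
  and for $k\geq1$
  \begin{equation*}
    \sum_{\nu\colon\pi\nu=\nu}t'(\pi_\nu)
    = \sum_{\mu}\ \sum_{\nu\subseteq\mu\colon\pi\nu=\nu}
    (-1)^{o(\mu\setminus\nu)}
    = \sum_\mu(1-1)^{o(\mu)} = 0.
  \end{equation*}
  So $t'$ satisfies \eqref{eq:recursion}, and $t'=t$.

  View a perfect matching $\mu$ as an involution of $\setK$, and let
  $\gamma$ be the restriction of $\pi\circ\mu$ to $[k]$.  This is a
  bijection between perfect matchings and $S_k$.  The matching is
  invariant exactly when $\mu\circ\pi\circ\mu=\pi$ on $[k]$, that is,
  when $\gamma^2=\sigma$.  In that case $\pi$ takes the pair
  containing $a$ to the pair containing $\gamma(a)$.  Hence $o(\mu)$
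  is the number of cycles of $\gamma$, and
  $(-1)^{o(\mu)}=(-1)^k\sgn\gamma$.
\end{proof}

Put $n=N+1$.  By a theorem of Weyl \cite{Weyl} (see also
\cite[\S19.5]{FH}), the tensors in $(\mathbb{C}^n)^{\otimes k}$
annihilated by the contraction of any two indices form the
representation $\bigoplus_{\lambda\vdash k}V_\lambda\otimes S^\lambda$
of $O(n)\times S_k$.  Since $n>2k$, the $V_\lambda$ are nonzero,
irreducible and pairwise inequivalent.  Their dimensions are
\cite{ElsKin}
\begin{equation}
  \label{eq:dimension}
  d_\lambda = \frac{f_\lambda}{k!}
  \prod_{\substack{(i,j)\in\lambda\\ i\geq j}}
  (n+\lambda_i+\lambda_j-i-j)
  \prod_{\substack{(i,j)\in\lambda\\ i<j}}
  (n-\lambda'_i-\lambda'_j+i+j-2).
\end{equation}
The next lemma is known in the language of zonal polynomials, where it
was conjectured by Oliveira and Novaes and proved by Bonzom, Chapuy
and Do\l{}\c{e}ga \cite{BCD}.  We give a direct argument.

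\begin{lemma}
  \label{lem:w_formula}
  We have
  $w=\sum_{\lambda\vdash k}(f_\lambda/k!)^2\,d_\lambda^{-1}\chi^\lambda$.
\end{lemma}

\begin{proof}
  All contractions of $\xi=e_1\otimes\cdots\otimes e_k$ vanish, so
  $\xi=\sum_\lambda\xi_\lambda$ with
  $\xi_\lambda\in V_\lambda\otimes S^\lambda$.  Let $B_\lambda$ be the
  partial trace of $\xi_\lambda\xi_\lambda^*$ over $V_\lambda$.  Then
  $\sum_\lambda\Tr(\sigma B_\lambda)=\xi^*\sigma\xi
  =\delta_{\sigma,\mathrm{id}}$, and Fourier inversion on $S_k$ shows
  that $B_\lambda$ is the scalar $f_\lambda/k!$.  By Schur's lemma,
  the average $\Pi$ of $(O^{\otimes k}\xi)(O^{\otimes k}\xi)^*$ over
  $O(n)$ is $\bigoplus_\lambda d_\lambda^{-1}\,\mathrm{Id}\otimes
  B_\lambda$.  By \eqref{eq:w_def},
  \begin{equation*}
    w(\sigma) = \xi^*\sigma\Pi\,\xi
    = \sum_\lambda \frac{f_\lambda}{k!\,d_\lambda}\Tr(\sigma B_\lambda)
    = \sum_\lambda \left(\frac{f_\lambda}{k!}\right)^2
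    \frac{\chi^\lambda(\sigma)}{d_\lambda}. \qedhere
  \end{equation*}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
  Write a flip as $\pi(a)=\cc{\alpha(a)}$, $\pi(\cc a)=\beta(a)$ with
  $\alpha,\beta\in S_k$, and let $\zeta=(1\,2\,\ldots\,k)$.  The loops
  of $\omega_\pi$ are the cycles of $\pi$, so
  $\Wg(\omega_\pi)=w(\beta\alpha)$.  By Lemma~\ref{lem:t_formula},
  $t(s\pi)=r(\zeta\beta\zeta\alpha)$.  We expand
  $r=\sum_\lambda r_\lambda\chi^\lambda$ and use the orthogonality
  relations
  \begin{equation*}
    \sum_\alpha\chi^\lambda(\beta\alpha)\,
    \chi^{\kappa}(\zeta\beta\zeta\alpha)
    = \delta_{\lambda,\kappa}\frac{k!}{f_\lambda}
    \chi^\lambda(\zeta\beta\zeta\beta^{-1}),
    \qquad
    \sum_\beta\chi^\lambda(\zeta\beta\zeta\beta^{-1})
    = \frac{k!}{f_\lambda}\chi^\lambda(\zeta)^2.
  \end{equation*}
  Together with Lemma~\ref{lem:w_formula} they turn \eqref{eq:final}
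  into
  \begin{equation}
    \label{eq:character_sum}
    M_k(N)-k = \sum_{\lambda\vdash k}
    \frac{\chi^\lambda(\zeta)^2\,r_\lambda}{d_\lambda},
    \qquad
    r_\lambda = \frac{(-1)^k}{k!}\sum_{\gamma\in S_k}
    \sgn(\gamma)\,\chi^\lambda(\gamma^2).
  \end{equation}

  The number $\chi^\lambda(\zeta)^2$ is $1$ if $\lambda$ is a hook and
  $0$ otherwise.  The number $(-1)^kr_\lambda$, a twisted
  Frobenius--Schur indicator, is the multiplicity of the sign
  representation in $\mathrm{Sym}^2S^\lambda$ minus its multiplicity
  in $\bigwedge^2S^\lambda$.  The sign representation occurs in
  $S^\lambda\otimes S^\lambda$ once if $\lambda=\lambda'$ and does not
  occur otherwise.  So only self-conjugate hooks contribute to
  \eqref{eq:character_sum}.  For even $k$ there are none, and
  $M_k(N)=k$.

  For $k=2m+1$ there is one, namely $\lambda=(m+1,1^m)$.  Here
  $S^\lambda=\bigwedge^m R$, where $R$ is the standard representation,
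  of dimension $2m$.  The wedge product maps
  $S^\lambda\otimes S^\lambda$ onto the sign representation
  $\bigwedge^{2m}R$, and it is multiplied by $(-1)^m$ when the factors
  are exchanged.  Hence $r_\lambda=-(-1)^m$.  Finally,
  \eqref{eq:dimension} with $f_\lambda=\binom{2m}{m}$ gives
  \begin{equation*}
    d_\lambda = \frac{N+k}{k\,(m!)^2}\prod_{j=1}^m(N+j)(N-j),
  \end{equation*}
  and \eqref{eq:exact} follows.
\end{proof}

\end{document}
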